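\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\LS}{C_{\mathrm{LS}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\mathrm{supp}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Log-Sobolev Inequalities from One-Site Marginals:\\
Spectral Conditions without Uniformity in the Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the tensorization of the log-Sobolev inequality is stable under quadratic
interactions of small operator norm. If the one-site marginals of such a spin system have
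log-Sobolev constant at most $K$, and the interaction matrix has norm at most
$c(\varepsilon)/K$, then the system has log-Sobolev constant at most $(1+\varepsilon)K$, in any
dimension. For arbitrary real spins, subgaussian marginals are enough for block factorization of
entropy, and hence for fast mixing of the Glauber dynamics. No convexity is assumed, and nothing
is assumed about tilted or conditioned measures. The proofs rest on a self-improving
hypercontractive inequality between the spins and their Hubbard--Stratonovich field.
\end{abstract}

\section{Introduction}
This paper is about functional inequalities for weakly interacting real spins. We consider
probability measures on $\RR^n$ of the form
\begin{equation}\label{eq:model}
\mu(dx)=\frac1Z\exp\Big(\frac12\langle x,Jx\rangle\Big)\prod_{i=1}^n\nu_i(dx_i),
\end{equation}
where $J$ is a symmetric matrix and the \emph{single-spin measures} $\nu_i$ are Borel measures on
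$\RR$ such that $0<Z<\infty$. External fields and boundary conditions are absorbed into the
$\nu_i$. We write $X$ for a sample from $\mu$, $\mu_i$ for the law of $X_i$, and $\|J\|$ for the
operator norm. The \emph{log-Sobolev constant} $\LS(\mu)$ is the least $K$ such that
\[
\Ent_\mu(f^2):=\EE f^2\log f^2-\EE f^2\log\EE f^2\le 2K\,\EE|\nabla f|^2
\]
for all smooth bounded $f$ with bounded gradient. For $J=0$, the tensorization theorem of Gross
\cite{Gross} gives $\LS(\mu)=\max_i\LS(\mu_i)$. A basic problem, with a long literature, is to
determine how much of this survives when $J$ is small, uniformly in $n$.

The classical answers \cite{Zeg,BH,Yoshida,Ledoux,OR,Marton} require the log-Sobolev inequality to
hold for one spin \emph{uniformly in the external field}, that is, for all the tilted measures
proportional to $e^{yx}\nu_i(dx)$, $y\in\RR$. This is usually arranged by taking the potential to
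be convex at infinity. Bauerschmidt and Bodineau \cite{BB} gave a short proof under a condition on
$\|J\|$, which allows dense couplings of both signs as in spin glasses. Their argument also needs
the log-Sobolev constant and the variance of one spin to be bounded uniformly in the field. For
the Glauber dynamics, spectral conditions were established by Eldan, Koehler and Zeitouni
\cite{EKZ} and developed in \cite{AJKPV,CE,AKV,CCP}. These results again rest on covariance bounds
that hold in every field.

Uniformity in the field is a real restriction. The measure with potential $x^2+x\sin x+\cos x$
satisfies a log-Sobolev inequality, but the Poincar\'e constants of its tilts grow exponentially
(Appendix~\ref{app}). For a spin in $\{0,\pm1\}$ which is nonzero with probability $\delta$, the
worst tilt has variance of order one, so a criterion valid in every field stops at $\|J\|=O(1)$.
We will see that the true range is of order $\log(1/\delta)$. Ways around the restriction have
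relied on special structure in $J$. Papageorgiou \cite{Papa} derives a log-Sobolev inequality from
that of the single-spin measure alone, for weak nearest-neighbor interactions on $\mathbb Z^d$, by
an iteration over lattice distances. For mean-field systems there are criteria in terms of the
free energy \cite{BBD}. To our knowledge, it was open whether uniformity in the field can be
dropped when only $\|J\|$ is controlled.

We prove that it can. Our main result, Theorem~\ref{thm:lsi}, states that
\begin{equation}\label{eq:main}
\max_i\LS(\mu_i)\le\LS(\mu)\le(1+\varepsilon)\max_i\LS(\mu_i)
\quad\text{whenever}\quad
\|J\|\max_i\LS(\mu_i)\le c(\varepsilon),
\end{equation}
for single-spin measures with positive continuous densities. (The first inequality is trivial.)
The hypothesis involves only $\|J\|$ and the $n$ one-dimensional marginals of $\mu$ itself. For
completely general $\nu_i$, discrete or not, Theorem~\ref{thm:at} gives block factorization of
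entropy with constant $1+\varepsilon$ as soon as the marginals are $\sigma$-subgaussian and
$\sigma^2\|J\|\le c(\varepsilon)$. For even single-spin measures, both hypotheses can be placed on
the $\nu_i$ in place of the marginals. Thus an even potential yields a uniform log-Sobolev
inequality for all couplings of small enough norm if and only if it yields one for a single spin.
The conditions on $\|J\|$ have the optimal order. We do not optimize $c(\varepsilon)$, and in
particular we do not recover the sharp threshold of \cite{EKZ} for Ising spins.

As in \cite{BB,CE}, we write $\mu$ as a mixture of product measures indexed by a random field $Y$,
which is a noisy linear observation of $X$. The difficulty is that $Y$ may be large at a positive
fraction of the sites, and the conditional laws at those sites may be very badly behaved. In
particular, the law of $Y$ need not be log-concave. We prove instead that the pair $(X,Y)$ is
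\emph{hypercontractive}. Such an inequality lets us separate the large fields from the test
function by H\"older's inequality. The key step is that, after summing over derivatives of all
orders, this separation returns a stronger hypercontractive inequality than the one assumed. A
continuity argument at fixed marginals then removes the assumption.

Section~\ref{sec:at} proves hypercontractivity and entropy factorization, and
Section~\ref{sec:lsi} proves \eqref{eq:main}. Mixing time bounds are recorded in
Section~\ref{sec:mix}. Section~\ref{sec:sym} transfers the hypotheses to the single-spin measures
in the presence of a symmetry, and Section~\ref{sec:ex} contains examples. The lower bounds
mentioned above are in Appendix~\ref{app}.

\section{Entropy Factorization}\label{sec:at}
Throughout, $C$ and $c$ denote positive universal constants which may change from line to line,
and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. We write $X_S=(X_i)_{i\in S}$,
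$X_{\sim i}=(X_j)_{j\ne i}$, and
$\Ent(f\mid\mathcal G)=\EE[f\log f\mid\mathcal G]-\EE[f\mid\mathcal G]\log\EE[f\mid\mathcal G]$.
All our results are classical for $J=0$, so we assume $J\neq0$.

\begin{theorem}\label{thm:at}
For every $\varepsilon>0$ there is $c(\varepsilon)>0$ with the following property. Let $\mu$ be as
in \eqref{eq:model}. Suppose that for some $\sigma>0$ and $a_1,\dots,a_n\in\RR$,
\[
\max_i\EE\exp\big((X_i-a_i)^2/\sigma^2\big)\le2
\qquad\text{and}\qquad \sigma^2\|J\|\le c(\varepsilon).
\]
Let $(w_A)_{A\subseteq[n]}$ be nonnegative weights with $\sum_{A\ni i}w_A\ge1$ for all $i$. Then
every $f=f(X)\ge0$ of finite entropy satisfies
\[
\Ent_\mu(f)\le(1+\varepsilon)\sum_Aw_A\,\EE\,\Ent(f\mid X_{A^c}).
\]
\end{theorem}

\begin{proof}
By Jensen's inequality $(\EE X_i-a_i)^2\le\sigma^2\log2$, and hence
$\EE\exp((X_i-\EE X_i)^2/4\sigma^2)\le2$. The law of $(X-\EE X)/2\sigma$ has the form
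\eqref{eq:model} with matrix $4\sigma^2J$. We may therefore assume that
\begin{equation}\label{eq:N}
\EE X=0,\qquad \max_i\EE e^{X_i^2}<3, \tag{N}
\end{equation}
and that $\|J\|$ is small in terms of $\varepsilon$.

For $t\ge2\|J\|$ and an independent standard Gaussian vector $G$, set
\begin{equation}\label{eq:Y}
M=J+t\,\Id\succ0,\qquad m=\|M\|\le 3t/2,\qquad Y=MX+M^{1/2}G.
\end{equation}
This is the Hubbard--Stratonovich field, or equivalently the output of a stochastic localization
\cite{Eldan,CE}. By Bayes' formula, the conditional law of $X$ given $Y=y$ is the product of the
probability measures $\nu_i^{y_i}$, where
\begin{equation}\label{eq:cond}
\nu_i^{y_i}(dx)\propto e^{y_ix-tx^2/2}\,\nu_i(dx).
\end{equation}
For $p\ge4$, consider the property
\[
\big\|\EE[u(Y)\mid X]\big\|_p\le\|u(Y)\|_2\quad\text{for all }u. \tag{H$_p$}
\]
The following structural result is proved in the next three subsections.

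\begin{theorem}\label{thm:hc}
For every $p\ge4$ there is $m_p>0$ such that \eqref{eq:N} and $m\le m_p$ imply {\rm(H$_p$)}.
\end{theorem}

Take $t=2\|J\|$, and $p\ge4$ with $(1-2/p)^{-1}\le1+\varepsilon$. We use the standard passage from
hypercontractivity to entropy contraction \cite{AG}. By truncation we may assume that $f$ is
bounded above and away from zero, and that $\EE f=1$. Let $g(Y)=\EE[f\mid Y]$. Jensen's inequality
and (H$_p$) with $u=\sqrt g$ give
\[
\EE\exp\Big(\frac p2\,\EE[\log g(Y)\mid X]\Big)\le\big\|\EE[\sqrt{g(Y)}\mid X]\big\|_p^p\le1 .
\]
By the variational formula for entropy, $\frac p2\EE[f\log g(Y)]\le\Ent_\mu(f)$. In other words,
\begin{equation}\label{eq:sdpi}
\Ent\big(\EE[f\mid Y]\big)\le\frac2p\,\Ent_\mu(f),
\qquad\text{so}\qquad
\Ent_\mu(f)\le(1+\varepsilon)\,\EE\,\Ent(f\mid Y).
\end{equation}
For product measures the theorem holds with constant $1$; this is Shearer's inequality (see
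\cite{CCP}). Applying it conditionally on $Y$, we get
\[
\EE\,\Ent(f\mid Y)\le\sum_Aw_A\,\EE\,\Ent(f\mid Y,X_{A^c})\le\sum_Aw_A\,\EE\,\Ent(f\mid X_{A^c}).
\]
The last step is Jensen's inequality. It is the entropic form \cite{CE} of the observation in
\cite{EKZ} that the Glauber Dirichlet form decreases on average under localization.
\end{proof}

\subsection{Hypercontractivity controls the fields}

\begin{lemma}\label{lem:tails}
Assume \eqref{eq:N}, {\rm(H$_4$)} and $m\le1/16$. Then for all $\theta\in\RR^n$, $S\subseteq[n]$,
$0\le\lambda\le1/(8m)$ and $y\in\RR$,
\begin{gather}
\EE e^{\langle\theta,Y\rangle}\le e^{m|\theta|^2},\qquad
\EE e^{\lambda|Y_S|^2}\le e^{4\lambda m|S|}\le2^{|S|},\label{eq:Ytail}\\
\int e^{x^2/2}\,d\nu_i^y\le Ce^{2y^2},\qquad \EE e^{|X_S|^2/2}\le C^{|S|}.\label{eq:Xtail}
\end{gather}
\end{lemma}

\begin{proof}
Let $\phi(\theta)=\log\EE e^{\langle M\theta,X\rangle}$. For $u(y)=e^{\langle\theta,y\rangle/4}$,
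property (H$_4$) reads
\[
\phi(\theta)\le2\phi(\theta/2)+\tfrac18\langle\theta,M\theta\rangle .
\]
Since $\EE X=0$, we have $2^k\phi(2^{-k}\theta)\to0$, and iterating gives
$\phi(\theta)\le\frac14\langle\theta,M\theta\rangle$. As
$\log\EE e^{\langle\theta,Y\rangle}=\phi(\theta)+\frac12\langle\theta,M\theta\rangle$, the first
bound follows. Averaging it over $\theta\sim N(0,2\lambda\,\Id_S)$ gives
$\EE e^{\lambda|Y_S|^2}\le(1-4\lambda m)^{-|S|/2}$, which implies the second.

Next, $\EE Y_i^2\le2m\le1/8$ and $\EE\int e^{x^2}d\nu_i^{Y_i}<3$. By Markov's inequality there is
$y_0\in[-1,1]$ with $\int e^{x^2}d\nu_i^{y_0}\le6$. For $r=y-y_0$ we have
\[
\int e^{x^2/2+rx}\,d\nu_i^{y_0}\le6e^{r^2/2},\qquad
\int e^{rx}\,d\nu_i^{y_0}\ge e^{-|r|\sqrt{\log6}}\ge6^{-1/2}e^{-r^2/2}.
\]
Dividing gives the third bound, since $r^2\le2y^2+2$. Finally, conditional independence gives
$\EE e^{|X_S|^2/2}\le C^{|S|}\EE e^{2|Y_S|^2}\le(2C)^{|S|}$.
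\end{proof}

Since $|y|+y^2\le\sqrt m+2y^2/\sqrt m$, we also obtain from \eqref{eq:Ytail} that
\begin{equation}\label{eq:small}
\EE\exp\big(A(|Y_i|+Y_i^2)\big)\le e^{9A\sqrt m}\qquad\text{if }0\le A\le1/(16\sqrt m).
\end{equation}

\subsection{Hypercontractivity improves itself}

\begin{lemma}\label{lem:improve}
For every $p\ge4$ there is $s_p\ge16$ such that \eqref{eq:N}, {\rm(H$_4$)} and $m\le1/s_p$ imply
{\rm(H$_p$)}.
\end{lemma}

\begin{proof}
For a polynomial $F$ on $\RR^n$, define
\[
N_q(s;F)=\sum_{\alpha\in\mathbb Z_{\ge0}^n}\frac{s^{|\alpha|}}{\alpha!}\,\|\partial^\alpha F(X)\|_q^2 .
\]
This is a finite sum of finite terms. We will show that, for some $s_p$ depending only on $p$,
\begin{equation}\label{eq:allorders}
\|F(X)\|_p^2\le N_2(s_p;F).
\end{equation}

\emph{Step 1: decomposition given $Y$.} The operators $E_i=\EE[\,\cdot\mid Y,X_{\sim i}]$ commute,
by \eqref{eq:cond}. Define the Efron--Stein components
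\begin{equation}\label{eq:ES}
F_S=\prod_{i\in S}(I-E_i)\prod_{i\notin S}E_i\,F(X).
\end{equation}
For any $\xi\in L^p$ we have $\|\xi\|_p^2\le\|E_i\xi\|_p^2+(p-1)\|\xi-E_i\xi\|_p^2$; see
\cite{Rio}. (The function $z\mapsto\|E_i\xi+z(\xi-E_i\xi)\|_p^2$ has zero derivative at $0$, and
second derivative at most $2(p-1)\|\xi-E_i\xi\|_p^2$.) Using this for $i=1,\dots,n$ in turn,
\begin{equation}\label{eq:smooth}
\|F(X)\|_p^2\le\sum_{S\subseteq[n]}(p-1)^{|S|}\|F_S\|_p^2 .
\end{equation}

\emph{Step 2: lowering the exponent.} The dual of (H$_4$) is
$\|\EE[v(X)\mid Y]\|_2\le\|v(X)\|_{4/3}$. Applying it to $|v|^{q/2}$ and using Jensen's inequality,
\begin{equation}\label{eq:dual}
\|\EE[v(X)\mid Y]\|_q\le\|v(X)\|_{2q/3}\qquad(q\ge2).
\end{equation}
Put $r=4p/5\in(2,p)$. Then $\|F_\emptyset\|_p\le\|F(X)\|_r$ by \eqref{eq:dual}.

Let $S\ne\emptyset$, let $X'$ be a conditionally independent copy of $X$ given $Y$, and let $\EE'$
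denote expectation over $X'$ given $(X,Y)$. Taylor expansion around $X'$ gives
\[
F_S=\EE'\sum_{A\subseteq S}(-1)^{|S\setminus A|}F(X_A,X'_{A^c})
=\sum_{\supp\alpha=S}\frac1{\alpha!}\,\EE'\big[(X-X')^\alpha\,\partial^\alpha F(X')\big].
\]
Set $W(x)=\exp(|x_S|^2/(24p))$. From $z^k\le k!\,e^z$ with $z=(x_i-x_i')^2/(24p)$ we get, for
$\supp\alpha=S$,
\[
|(x-x')^\alpha|\le\big((24p)^{|\alpha|}\alpha!\big)^{1/2}\,W(x)W(x').
\]
By \eqref{eq:Xtail}, $\|W(X)\|_{12p}^2\le C_0^{|S|}$ for a universal $C_0\ge1$. H\"older's
inequality, \eqref{eq:dual} with $q=9p/8$, and H\"older's inequality again give, for any $v=v(X)$,
\[
\big\|W(X)\,\EE[W(X)|v|\mid Y]\big\|_p\le\|W(X)\|_{9p}\,\|W(X)v\|_{3p/4}
\le\|W(X)\|_{12p}^2\,\|v\|_r .
\]
Therefore
\[
\|F_S\|_p\le C_0^{|S|}\sum_{\supp\alpha=S}\Big(\frac{(24p)^{|\alpha|}}{\alpha!}\Big)^{1/2}
\|\partial^\alpha F(X)\|_r .
\]
We apply Cauchy--Schwarz, using $\sum_{\supp\alpha=S}2^{-|\alpha|}=1$ and $|S|\le|\alpha|$, and
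insert the result in \eqref{eq:smooth}. With $b=48C_0^2p^2$, this yields
\begin{equation}\label{eq:lower}
\|F(X)\|_p^2\le N_r(b;F).
\end{equation}

\emph{Step 3: summing over all derivatives.} Apply \eqref{eq:lower} to $\partial^\gamma F$,
multiply by $b^{|\gamma|}/\gamma!$, and sum over $\gamma$. By the binomial theorem,
$N_p(b;F)\le N_r(2b;F)$. Define $\vartheta\in(0,1)$ by $1/r=(1-\vartheta)/p+\vartheta/2$, and let
$s_p=2^{1/\vartheta}b$, so that $2b=b^{1-\vartheta}s_p^\vartheta$. Using
$\|\cdot\|_r\le\|\cdot\|_p^{1-\vartheta}\|\cdot\|_2^\vartheta$ and H\"older's inequality for the
sum over $\alpha$,
\[
N_p(b;F)\le N_r(2b;F)\le N_p(b;F)^{1-\vartheta}\,N_2(s_p;F)^\vartheta .
\]
Hence $N_p(b;F)\le N_2(s_p;F)$, and the term $\alpha=0$ on the left gives \eqref{eq:allorders}.

\emph{Step 4: Gaussian smoothing.} Let $u$ be a polynomial and put $H(z)=\EE\,u(M^{1/2}(z+G))$ and
$F(x)=H(M^{1/2}x)$. Then $F$ is a polynomial and $F(X)=\EE[u(Y)\mid X]$. With Hilbert--Schmidt norms
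on tensors, $|\nabla^kF(x)|^2\le m^k|\nabla^kH(M^{1/2}x)|^2$. Since $s_pm\le1$, Parseval's identity
for the Hermite expansion gives
\[
\sum_\alpha\frac{s_p^{|\alpha|}}{\alpha!}|\partial^\alpha F(x)|^2
=\sum_k\frac{s_p^k}{k!}|\nabla^kF(x)|^2
\le\sum_k\frac{|\nabla^kH(M^{1/2}x)|^2}{k!}=\EE\,u(Mx+M^{1/2}G)^2 .
\]
Thus $N_2(s_p;F)\le\EE u(Y)^2$, and \eqref{eq:allorders} proves (H$_p$) for polynomials. These are
dense in $L^2$ of the law of $Y$, because $Y$ has finite exponential moments.
\end{proof}

\subsection{Continuity at fixed marginals}

\begin{proof}[Proof of Theorem~\ref{thm:hc}]
By Lemma~\ref{lem:improve}, it suffices to prove (H$_4$) when $m\le1/s_8$.

Suppose first that the $\nu_i$ have finite supports, and let $\Omega$ be their product. For
$\tau\in[0,1]$, let $\mu^\tau$ maximize
\[
\sum_{x\in\Omega}\pi(x)\Big(\frac\tau2\langle x,Jx\rangle-\log\pi(x)\Big)
\]
over probability measures $\pi$ with marginals $\mu_1,\dots,\mu_n$. (For Ising spins this is the
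interpolation of Plefka \cite{Plefka}.) By strict concavity, $\mu^\tau$ is unique and continuous in
$\tau$. It has full support, since $\bigotimes_i\mu_i$ does and $-z\log z$ has infinite slope at
$0$. The Lagrange conditions are necessary and sufficient, and say that $\mu^\tau$ has the form
\eqref{eq:model} with matrix $\tau J$. In particular $\mu^1=\mu$. Every $\mu^\tau$ satisfies
\eqref{eq:N}.

For $X\sim\mu^\tau$ and $f:\Omega\to\RR$, put
\[
Q_\tau(f)=\big\|\EE[f(X)\mid(\tau M)^{1/2}X+G]\big\|_2 .
\]
This is jointly continuous in $(\tau,f)$. For $\tau>0$, the conditioning is equivalent to
conditioning on the field \eqref{eq:Y} of $\mu^\tau$ with parameter $\tau t$. By duality, (H$_4$)
and (H$_8$) for this field say that $Q_\tau(f)\le\|f\|_{L^q(\mu^\tau)}$ for all $f\ge0$, with
$q=4/3$ and $q=8/7$ respectively. Let $\mathcal T$ be the set of $\tau\in[0,1]$ for which the
inequality holds with $q=8/7$. It is closed, and it contains $0$ since $Q_0(f)=|\EE f|$.

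We claim that the inequality with $q=4/3$ holds in a neighborhood of any $\tau\in\mathcal T$. If
not, there are $\tau_k\to\tau$ and $f_k\ge0$, of mean $1$ under $\mu^{\tau_k}$, which violate it.
Passing to a subsequence, $f_k\to f$. Under $\mu^\tau$ we then have
$\|f\|_{4/3}\le Q_\tau(f)\le\|f\|_{8/7}$, so $f\equiv1$. Write $f_k=1+\delta_kg_k$, where
$\delta_k\to0$ and $g_k$ has mean $0$ and variance $1$ under $\mu^{\tau_k}$. We may assume
$g_k\to g$. Now
\[
Q_{\tau_k}(f_k)^2=1+\delta_k^2\,Q_{\tau_k}(g_k)^2,\qquad
\|f_k\|_{L^q(\mu^{\tau_k})}^2=1+(q-1)\delta_k^2+O(|\delta_k|^3).
\]
Taking $q=4/3$ gives $Q_\tau(g)^2\ge1/3$. The same expansion for $1+\delta g$ under $\mu^\tau$,
with $q=8/7$, gives $Q_\tau(g)^2\le1/7$. This contradiction proves the claim. By
Lemma~\ref{lem:improve} with $p=8$, it follows that $\mathcal T$ is open in $[0,1]$. Hence
$1\in\mathcal T$.

In general, restrict each $\nu_i$ to $[-k,k]$ and push it forward by rounding to $k^{-3}\mathbb Z$.
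Let $\mu^{(k)}$ be the corresponding measure \eqref{eq:model}. It has density $1+O(k^{-2})$ with
respect to the law of the rounding of $X$ given $X\in[-k,k]^n$; here the implicit constants may
depend on $\mu$. Thus $\mu^{(k)}\to\mu$ weakly, its mean is $O(k^{-2})$, and after centering it
satisfies \eqref{eq:N} for large $k$. Property (H$_4$) is invariant under translations, so it holds
for $\mu^{(k)}$. It passes to the limit for bounded continuous $u$, and then holds for all $u$ by
density.
\end{proof}

\section{Log-Sobolev Inequality}\label{sec:lsi}
In this section, each $\nu_i$ has a positive continuous density.

\begin{theorem}\label{thm:lsi}
For every $\varepsilon>0$ there is $c(\varepsilon)>0$ such that the following holds. If $\mu$ is as
in \eqref{eq:model}, $\max_i\LS(\mu_i)\le K$ and $K\|J\|\le c(\varepsilon)$, then
$\LS(\mu)\le(1+\varepsilon)K$.
\end{theorem}

This does not follow directly from Theorem~\ref{thm:at}, because the conditional laws of one spin
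need not have bounded log-Sobolev constants. We compare them with the marginals using the
following notion.

\begin{definition}
Let $\rho,\omega$ be probability measures on $\RR$. We call $\omega$ an
\emph{$(\eta,y)$-perturbation} of $\rho$ if $d\omega=e^Ud\rho$ for a smooth function $U$ with
$|U'(x)|\le|y|+\eta(1+|x|)$ for all $x$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:lsi}]
Let $\varepsilon\le1$. After translating and scaling, $\EE X=0$ and $K=1/4$. Herbst's argument
(see \cite{BGL}) gives $\EE e^{\theta X_i}\le e^{K\theta^2/2}$, so that
\begin{equation}\label{eq:herbst}
\EE e^{\lambda X_i^2}\le(1-2\lambda K)^{-1/2}\qquad(0\le 2\lambda K<1).
\end{equation}
In particular \eqref{eq:N} holds. By Theorem~\ref{thm:hc}, Lemma~\ref{lem:tails} applies to every
field \eqref{eq:Y} with $m\le c$. We use three lemmas, which are proved in the subsections below.

\begin{lemma}\label{lem:pert}
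If \eqref{eq:N} holds and $m\le c$, then $\nu_i^y$ is a $(C\sqrt m,y)$-perturbation of $\mu_i$ for
all $i$ and all $y\in\RR$.
\end{lemma}

For a probability measure $\omega$ on $\RR$ with positive continuous density, let $D_\omega$ be the
nonnegative self-adjoint operator on $L^2(\omega)$ associated with the closure of the form
$\cE_\omega(f)=\int(f')^2d\omega$.

\begin{lemma}\label{lem:1d}
Let $\rho$ be a probability measure on $\RR$ with positive continuous density, such that
$\LS(\rho)\le K\le1/4$ and $\int e^{x^2}d\rho\le3$. Let $\pi$ be the probability measure
proportional to $e^{-x^2/8}\rho(dx)$, and let $\omega$ be an $(\eta,y)$-perturbation of $\rho$ with
$\eta\le1/16$.
\begin{enumerate}
\item[(a)] For every $\varepsilon\in(0,1]$ there are $\eta_0>0$ and $L\ge1$, depending only on
$\varepsilon$, such that if $\eta\le\eta_0$ then, for all smooth bounded $f$ with bounded
derivative,
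\[
\Ent_\omega(f^2)\le(2K+\varepsilon)\,\cE_\omega(f)+\varepsilon(1+Ly^2)\Var_\omega(f).
\]
\item[(b)] There is a universal $C_1$ such that, for all $f\in L^2(\omega)$ and $R\ge C_1$,
\[
\Var_\pi(f)\le e^{C_1(1+y^2)}\Var_\omega(f),\qquad
\Var_\omega\big(e^{-RD_\omega/2}f\big)\le\frac{e^{C_1(1+y^2)}}R\,\Var_\pi(f).
\]
\end{enumerate}
\end{lemma}

The third lemma absorbs the error terms in (a), after averaging over the field.

\begin{lemma}\label{lem:weighted}
There is a universal $R$ with the following property. Let $L\ge1$, let $\EE X=0$ and
$\max_i\LS(\mu_i)\le1/4$, and take $t=2\|J\|$ in \eqref{eq:Y}. If $\|J\|\le c/L$, then every smooth
bounded $f$ with bounded gradient satisfies
\[
\sum_i\EE\big[(1+LY_i^2)\Var(f\mid Y,X_{\sim i})\big]\le R\,\EE|\nabla f|^2+\Var_\mu(f).
\]
\end{lemma}

To finish the proof, take $t=2\|J\|$ with $\|J\|$ small in terms of $\varepsilon$. Replacing $f$ by
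$\sqrt{f^2+\delta^2}$, we may assume $f>0$. We use, in this order, \eqref{eq:sdpi} and
tensorization given $Y$, Lemmas~\ref{lem:pert} and \ref{lem:1d}(a) with $\rho=\mu_i$, and
Lemma~\ref{lem:weighted}:
\begin{align*}
\frac{\Ent_\mu(f^2)}{1+\varepsilon}
&\le\sum_i\EE\,\Ent(f^2\mid Y,X_{\sim i})\\
&\le(2K+\varepsilon)\,\EE|\nabla f|^2
 +\varepsilon\sum_i\EE\big[(1+LY_i^2)\Var(f\mid Y,X_{\sim i})\big]\\
&\le\big(2K+(R+1)\varepsilon\big)\,\EE|\nabla f|^2+\varepsilon\Var_\mu(f).
\end{align*}
For $f>0$ we have $\Var(f)\le\Ent(f^2)$. Indeed, if $\EE f^2=1$ then Jensen's inequality gives
$\EE f^2\log f^2\ge-2\log\EE f\ge1-(\EE f)^2$. So the last term can be absorbed on the left. Since
$K=1/4$ and $R$ is universal, the theorem follows after decreasing $\varepsilon$ by a universal
factor.
\end{proof}

\subsection{One-dimensional estimates}

\begin{proof}[Proof of Lemma~\ref{lem:pert}]
Let $\Lambda(y)=\log\int e^{xy}d\nu_i^0$. The derivative $\Lambda'(y)$ is the mean of $\nu_i^y$, so
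\eqref{eq:Xtail} gives $|\Lambda(y)|\le C(|y|+y^2)$. Since $\mu_i=\EE\,\nu_i^{Y_i}$,
\[
\frac{d\nu_i^y}{d\mu_i}(x)=e^{xy-\Lambda(y)-\psi(x)},\qquad
\psi(x)=\log\EE e^{xY_i-\Lambda(Y_i)}.
\]
The function $\psi$ is smooth and convex. Jensen's inequality and $\EE Y_i=0$ give
$\psi(x)\ge-\EE\Lambda(Y_i)\ge-C\sqrt m$. Cauchy--Schwarz, \eqref{eq:Ytail} and \eqref{eq:small}
give $\psi(x)\le2mx^2+C\sqrt m$. Comparing $\psi'(x)$ with the slopes of the chords from $x$ to
$x\pm(1+|x|)$, we get $|\psi'(x)|\le C\sqrt m\,(1+|x|)$.
\end{proof}

For Lemma~\ref{lem:1d}(a) we need a variant of Rothaus' lemma \cite{Rothaus} in which the loss is
arbitrarily small.

\begin{lemma}\label{lem:tight}
For every $\varepsilon>0$ there is $A\ge1$ such that, for any bounded random variable $f$, there is
$b\in\RR$ with $\EE(f-b)^2\le A\Var(f)$ and
\[
\Ent(f^2)\le\Ent\big((f-b)^2\big)+\varepsilon\Big(\Var(f)+\Ent\big((f-\EE f)^2\big)\Big).
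\]
\end{lemma}

\begin{proof}
We may assume $f=a+g$ with $a\ge0$, $\EE g=0$ and $\EE g^2=1$. Let
\[
k(z)=\frac{(1+z)^2\log\big((1+z)^2\big)-2z-z^2}{z^2},\qquad k(0)=2 .
\]
This function is continuous, and $|k(z)-\log_+(z^2)|\le C$. For $a>0$, a direct computation gives
\[
\Ent\big((a+g)^2\big)=\EE\big[g^2k(g/a)\big]-\big((a^2+1)\log(1+a^{-2})-1\big),
\]
and the subtracted term lies in $[0,a^{-2}]$. Fix a large $a_0$ and let $A=1+a_0^2$. If $a\le a_0$,
take $b=0$. Otherwise take $b=a-a_0$. The difference $k(g/a)-k(g/a_0)$ is always at most $2C$. When
$g^2\le a_0$, it is at most the oscillation of $k$ on $[-a_0^{-1/2},a_0^{-1/2}]$. Moreover,
\[
\EE\big[g^2\mathbf 1\{g^2>a_0\}\big]\le\frac{\EE\,g^2\log_+(g^2)}{\log a_0}
\le\frac{1+\Ent(g^2)}{\log a_0}.
\]
The claim follows once $a_0$ is large in terms of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:1d}]
Let $\eta\le\theta\le1/16$ with $\theta>0$. Integrating the bound on $U'$ gives
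$|U(x)-U(0)|\le2\theta(1+x^2)+y^2/(4\theta)$. Since $\int e^Ud\rho=1$ and $\int e^{x^2}d\rho\le3$,
Jensen's inequality gives $|U(0)|\le5\theta+y^2/(4\theta)$. Thus
\begin{equation}\label{eq:U}
|U(x)|\le2\theta x^2+7\theta+\frac{y^2}{2\theta},\qquad U'(x)^2\le2y^2+4\theta^2(1+x^2).
\end{equation}
In particular, taking $\theta=1/16$,
\begin{equation}\label{eq:U2}
|U(x)|\le x^2/8+8(1+y^2).
\end{equation}

As in \cite{AS,Papa}, we apply the log-Sobolev inequality for $\rho$ to $g=fe^{U/2}$. This is
justified by a cutoff, since $g,g'\in L^2(\rho)$. It gives
\begin{equation}\label{eq:subst}
\Ent_\rho(g^2)=\Ent_\omega(f^2)+\int Uf^2d\omega\le2K\int\Big(f'+\frac{U'f}2\Big)^2d\omega .
\end{equation}
By the variational formula for entropy,
\[
\int x^2f^2d\omega\le\Ent_\rho(g^2)+\log3\int f^2d\omega
\le\cE_\omega(f)+\int\Big(\frac{(U')^2}4+\log3\Big)f^2d\omega .
\]
Using \eqref{eq:U} and absorbing the term in $x^2$, we obtain
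\begin{equation}\label{eq:hardy}
\int x^2f^2d\omega\le2\,\cE_\omega(f)+4(1+y^2)\int f^2d\omega .
\end{equation}
Now use $(u+v)^2\le(1+\theta)u^2+(1+1/\theta)v^2$ in \eqref{eq:subst}, followed by \eqref{eq:U} and
\eqref{eq:hardy}. This yields
\begin{equation}\label{eq:defective}
\Ent_\omega(f^2)\le(2K+C\theta)\,\cE_\omega(f)+C\Big(\theta+\frac{y^2}\theta\Big)\int f^2d\omega .
\end{equation}

To prove (a), use Lemma~\ref{lem:tight} with $\varepsilon/2$, and apply \eqref{eq:defective} to
$f-b$ and to $f-\int f\,d\omega$. The result is
\[
\Ent_\omega(f^2)\le\Big(1+\frac\varepsilon2\Big)
\Big[(2K+C\theta)\,\cE_\omega(f)+CA\Big(\theta+\frac{y^2}\theta\Big)\Var_\omega(f)\Big]
+\frac\varepsilon2\Var_\omega(f).
\]
It remains to choose $\theta=\eta_0$ small, and then $L$ large.

We turn to (b). By \eqref{eq:U2}, $\pi\le e^{C(1+y^2)}\omega$, which gives the first inequality.
The second follows from three estimates.

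First, H\"older's inequality and \eqref{eq:U2} give
\[
\int|f|^{3/2}d\omega\le\Big(\int f^2e^{-x^2/8}d\rho\Big)^{3/4}
\Big(\int e^{3x^2/8+4U}d\rho\Big)^{1/4},
\]
so that $\|f\|_{L^{3/2}(\omega)}\le e^{C(1+y^2)}\|f\|_{L^2(\pi)}$.

Second, we use Gross' theorem \cite{Gross}, \cite[Section 5.2]{BGL}. It states that an inequality
$\Ent_\omega(f^2)\le a\,\cE_\omega(f)+b\int f^2d\omega$ implies
$\|e^{-sD_\omega}\|_{L^p\to L^q}\le e^{b(1/p-1/q)}$ when $p>1$ and $q-1=e^{4s/a}(p-1)$. By
\eqref{eq:defective} with $\theta=1/16$, there is a universal $s_0$ with
$\|e^{-s_0D_\omega}\|_{L^{3/2}\to L^2}\le e^{C(1+y^2)}$.

Third, $D_\omega$ has spectral gap $\gamma\ge e^{-C(1+y^2)}$. To see this, let
$I=\{x:x^2\le8(1+y^2)\}$. By \eqref{eq:hardy}, for any constant $b$,
\[
\int(f-b)^2d\omega\le\cE_\omega(f)+2\int_I(f-b)^2d\omega .
\]
Apply the Poincar\'e inequality of $\rho$ to the continuous function which equals $f$ on $I$ and is
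constant on each side of $I$. This gives $b$ with $\int_I(f-b)^2d\rho\le K\int_I(f')^2d\rho$. Since
$|U|\le9(1+y^2)$ on $I$, the bound on $\gamma$ follows.

Apply these estimates to $f-\int f\,d\pi$. For $R\ge4s_0$ we have $R/2-s_0\ge R/4$, and so
\[
\Var_\omega\big(e^{-RD_\omega/2}f\big)\le e^{-\gamma R/2}\,e^{C(1+y^2)}\Var_\pi(f)
\le\frac2{\gamma R}\,e^{C(1+y^2)}\Var_\pi(f). \qedhere
\]
\end{proof}

\subsection{Averaging over large fields}
We work in the setting of Lemma~\ref{lem:weighted}. Introduce a second, more informative field
\[
Y'=Y+9tX+3\sqrt t\,G',
\]
where $G'$ is a new standard Gaussian vector. The pair $(X,Y')$ is of the form \eqref{eq:Y} with
$10t$ in place of $t$, so Lemmas~\ref{lem:tails} and \ref{lem:pert} apply to it too. By Bayes'
formula, the conditional law of $X$ given $(Y,Y')$ depends only on $Y'$. The next lemma trades a
weight which grows with the field for one which decays.

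\begin{lemma}\label{lem:trade}
If $\lambda\ge1$ and $\lambda t\le c$, then for all $S\subseteq[n]$ and $\chi\ge0$,
\[
\EE\Big[e^{\lambda|Y_S|^2}\,\EE[\chi(Y')\mid Y]^2\Big]
\le2^{|S|}\,\EE\Big[e^{-\lambda|Y'_S|^2}\chi(Y')^2\Big].
\]
\end{lemma}

\begin{proof}
Given $X$, the pair $(Y,Y')$ is jointly Gaussian. Its squared canonical correlations are the
eigenvalues of $M(M+9t\,\Id)^{-1}$, which are at most $1/7$. Nelson's theorem \cite{Nelson}, in its
two-function form, states that such a pair satisfies
$\EE[\varphi\chi]\le\|\varphi\|_a\|\chi\|_b$ whenever $a,b>1$ and $(a-1)(b-1)\ge1/7$. We take
$a=5/4$ and $b=5/3$, and then use H\"older's inequality in $X$. For $\varphi\ge0$, this gives
\[
\EE[\varphi(Y)\chi(Y')]\le\big\|\EE[\varphi(Y)^{5/4}\mid X]\big\|_2^{4/5}\,\|\chi(Y')\|_{5/3}.
\]
Riesz--Thorin interpolation between (H$_4$) and the $L^1$ bound shows that
$\|\EE[u(Y)\mid X]\|_2\le\|u(Y)\|_{3/2}$. So the first factor is at most $\|\varphi(Y)\|_{15/8}$,
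and by duality
\[
\|\EE[\chi(Y')\mid Y]\|_{15/7}\le\|\chi(Y')\|_{5/3}.
\]
Two more applications of H\"older's inequality bound the left side in the lemma by
\[
\big\|e^{\lambda|Y_S|^2}\big\|_{15}\,\|\chi(Y')\|_{5/3}^2
\le\big\|e^{\lambda|Y_S|^2}\big\|_{15}\,\big\|e^{\lambda|Y'_S|^2}\big\|_{5}\;
\EE\big[e^{-\lambda|Y'_S|^2}\chi(Y')^2\big].
\]
We conclude by \eqref{eq:Ytail}, applied to $Y$ and to $Y'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weighted}]
Let $\pi_i$ be the probability measure proportional to $e^{-x^2/8}\mu_i(dx)$. By
Lemma~\ref{lem:pert}, we may apply Lemma~\ref{lem:1d}(b) with $\rho=\mu_i$ to the conditional laws
of $X_i$ given $Y$, and also given $Y'$. Set $R=2e^{2C_1+1}$ and $\lambda=L+C_1$.

Fix $y\in\RR^n$ and work in $L^2(\bigotimes_i\nu_i^{y_i})$. Let $E_i$ denote integration in the
$i$th variable, and let $D_i=D_{\nu_i^{y_i}}$ act on that variable. All these operators commute.
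The self-adjoint operator
\[
\mathcal A=\sum_i\big[(1+Ly_i^2)(I-E_i)-RD_i\big]
\]
is bounded above, and its quadratic form at $f$ equals
\begin{equation}\label{eq:form}
\sum_i(1+Ly_i^2)\,\EE\big[\Var(f\mid Y,X_{\sim i})\mid Y=y\big]-R\,\EE\big[|\nabla f|^2\mid Y=y\big].
\end{equation}
We must show that the average of \eqref{eq:form} over $Y$ is at most $\Var_\mu(f)$.

The operator $\mathcal A$ vanishes on constants, and $\mathcal A\preceq e^{\mathcal A}$ on their
orthogonal complement. Also
\[
e^{\mathcal A}=\prod_i(E_i+B_i),\qquad B_i=e^{1+Ly_i^2}e^{-RD_i}(I-E_i).
\]
Therefore
\begin{equation}\label{eq:expand}
\mathcal A\preceq\sum_{S\ne\emptyset}\ \prod_{i\in S}B_i\prod_{i\notin S}E_i .
\end{equation}
By Lemma~\ref{lem:1d}(b), $\Var_{\pi_i}$ is a bounded quadratic form on $L^2(\nu_i^{y_i})$, and
\begin{equation}\label{eq:B}
0\le\langle g,B_ig\rangle\le R^{-1}e^{C_1+1}\,e^{\lambda y_i^2}\,\Var_{\pi_i}(g)
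=\tfrac12e^{-C_1}\,e^{\lambda y_i^2}\,\Var_{\pi_i}(g).
\end{equation}

Let $\Pi_i$ denote integration of the $i$th variable against $\pi_i$. Define
\[
H_S(x)=\prod_{i\in S}(I-\Pi_i)f(\,\cdot\,,x_{S^c})\ \in\ L^2\Big(\bigotimes_{i\in S}\pi_i\Big),
\]
and write $|\cdot|$ for the norm of this Hilbert space. Neither $H_S$ nor the norm depends on the
field. Tensor products preserve the order of nonnegative operators. So \eqref{eq:expand} and
\eqref{eq:B} bound the average of \eqref{eq:form} by
\[
\sum_{S\ne\emptyset}\big(\tfrac12e^{-C_1}\big)^{|S|}\,
\EE\Big[e^{\lambda|Y_S|^2}\big|\EE[H_S(X)\mid Y]\big|^2\Big].
\]
Let $\chi_S(Y')=|\EE[H_S(X)\mid Y']|$. Since $\EE[H_S(X)\mid Y,Y']=\EE[H_S(X)\mid Y']$, we have
$|\EE[H_S(X)\mid Y]|\le\EE[\chi_S(Y')\mid Y]$. By Lemma~\ref{lem:trade} and $\lambda\ge C_1$, the
last sum is at most
\begin{equation}\label{eq:last}
\sum_{S\ne\emptyset}\EE\Big[\chi_S(Y')^2\prod_{i\in S}e^{-C_1(1+(Y_i')^2)}\Big].
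\end{equation}
Finally, let $\tilde f_S$ be the Efron--Stein components \eqref{eq:ES} of $f$, taken with $Y'$ in
place of $Y$. Tensorizing the first inequality of Lemma~\ref{lem:1d}(b) over $i\in S$ shows that
the expression inside the expectation in \eqref{eq:last} is at most $\EE[\tilde f_S^2\mid Y']$. By
orthogonality, \eqref{eq:last} is at most
\[
\sum_{S\ne\emptyset}\EE\tilde f_S^2=\EE\,\Var(f\mid Y')\le\Var_\mu(f). \qedhere
\]
\end{proof}

\section{Consequences for the dynamics}\label{sec:mix}
One step of the Glauber dynamics resamples a uniformly chosen spin from its conditional law given
the others. One round of the \emph{two-step sampler} draws $Y$ given $X$ from \eqref{eq:Y}, with
$t=2\|J\|$, and then resamples all the spins independently from \eqref{eq:cond}. This chain is
unaffected by the translation and scaling which lead to \eqref{eq:N}.

\begin{corollary}\label{cor:mix}
Under the hypotheses of Theorem~\ref{thm:at} with $\varepsilon=1$, relative entropy with respect to
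$\mu$ contracts by a factor $1-1/(2n)$ in each Glauber step, and by a factor $1/2$ in each round of
the two-step sampler. If $\mu$ has finite support, with smallest atom $\mu_{\min}<1$, then from any
starting point the Glauber dynamics is within $\delta$ of $\mu$ in total variation after any number
of steps
\[
k\ge2n\Big(\log\log\frac1{\mu_{\min}}+\log\frac1{2\delta^2}\Big).
\]
\end{corollary}

\begin{proof}
Let $f$ be a density with respect to $\mu$. By convexity, its entropy after one Glauber step is at
most
\[
\frac1n\sum_i\Ent\big(\EE[f\mid X_{\sim i}]\big)
=\Ent_\mu(f)-\frac1n\sum_i\EE\,\Ent(f\mid X_{\sim i}),
\]
and Theorem~\ref{thm:at} applies. The claim for the two-step sampler follows from \eqref{eq:sdpi}
with $p=4$ and the data processing inequality. The last claim follows from Pinsker's inequality.
\end{proof}

Under the hypotheses of Theorem~\ref{thm:lsi}, relative entropy along the Langevin dynamics of
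$\mu$ decays at rate at least $2/((1+\varepsilon)K)$; see \cite{BGL}. Up to the factor
$1+\varepsilon$, this is the rate for independent spins with the same marginals.

\section{A criterion for symmetric systems}\label{sec:sym}
To pass from the $\nu_i$ to the marginals one must control the mean fields $(J\,\EE X)_i$, which a
priori can be of order $\sqrt n\,\|J\|$. We call the system \eqref{eq:model} \emph{symmetric} if
the $\nu_i$ are probability measures and one of the following holds:
\begin{enumerate}
\item[(i)] every $\nu_i$ is even;
\item[(ii)] all the $\nu_i$ are equal, and $J$ is invariant under a transitive group of
permutations of $[n]$.
\end{enumerate}
In case (i), the matrix $J$ is arbitrary.

\begin{theorem}\label{thm:sym}
Suppose that the system is symmetric.
\begin{enumerate}
\item[(a)] If $\max_i\int e^{x^2/\sigma^2}d\nu_i\le2$ and $\sigma^2\|J\|\le c$, then
$\max_i\EE e^{X_i^2/(2\sigma^2)}\le2$. Consequently, the conclusion of Theorem~\ref{thm:at} holds
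when $\sigma^2\|J\|$ is small enough in terms of $\varepsilon$.
\item[(b)] Suppose that the $\nu_i$ have mean zero and positive continuous densities, and that
$\max_i\LS(\nu_i)\le K$. If $K\|J\|$ is small enough in terms of $\varepsilon$, then
$\LS(\mu)\le(1+\varepsilon)K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Scale so that $\sigma^2=1/8$. For $\tau\in[0,1]$, let $X$ have the law \eqref{eq:model} with
$\tau J$ in place of $J$ and the same $\nu_i$, and put $\Phi(\tau)=\max_i\EE e^{4X_i^2}$. This is
continuous in $\tau$ by dominated convergence, and $\Phi(0)\le\sqrt2$. It suffices to show that
$\Phi(\tau)\le2$ implies $\Phi(\tau)\le7/4$.

Assume $\Phi(\tau)\le2$ and let $a=\EE X$. Then $|a_i|\le1$, and $X-a$ satisfies \eqref{eq:N}. Let
$t=2\|J\|$, $M=\tau J+t\,\Id$ and $Y=M(X-a)+M^{1/2}G$. By Theorem~\ref{thm:hc}, $Y$ satisfies
\eqref{eq:small}. In case (i) we have $a=0$. In case (ii), $a$ is a multiple of the all-ones
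vector, which is an eigenvector of $M$. In both cases $|(Ma)_i|\le2t$. The conditional law of $X_i$
given $Y$ is proportional to
\begin{equation}\label{eq:symcond}
e^{\zeta_ix-tx^2/2}\,\nu_i(dx),\qquad \zeta_i=Y_i+(Ma)_i .
\end{equation}
We have $\int e^{2\zeta x}d\nu_i\le e^{C(|\zeta|+\zeta^2)}$, because $\nu_i$ is subgaussian, and
$\int e^{\zeta x-tx^2/2}d\nu_i\ge e^{-|\zeta|-t}$, by Jensen's inequality. Cauchy--Schwarz then
gives
\[
\EE\big[e^{4X_i^2}\mid Y\big]\le\sqrt2\,\exp\big(C(t+|Y_i|+Y_i^2)\big).
\]
By \eqref{eq:small}, $\Phi(\tau)\le\sqrt2\,e^{C\sqrt t}\le7/4$ for small $t$.

(b) Scale so that $K=1/32$. Then $\int e^{8x^2}d\nu_i\le2$ as in \eqref{eq:herbst}, and the proof of
(a) applies. Lemma~\ref{lem:pert}, applied to $X-a$, compares $\mu_i$ with the measure
\eqref{eq:symcond} at $Y_i=0$. It follows that $\mu_i$ is a $(C\sqrt t,0)$-perturbation of $\nu_i$.
Fix $\varepsilon'\in(0,1)$. For $t$ small in terms of $\varepsilon'$, Lemma~\ref{lem:1d}(a) and the
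bound $\Var(f)\le\Ent(f^2)$ for $f>0$ give $\LS(\mu_i)\le(K+\varepsilon'/2)/(1-\varepsilon')$. Now
choose $\varepsilon'$ small and apply Theorem~\ref{thm:lsi}.
\end{proof}

For an even measure $\nu$, the hypotheses on $\nu$ are also necessary for the conclusions to hold
throughout an operator norm ball. In (b) this is seen by taking $J=0$. In (a), if $\nu$ is not
subgaussian then $Z=\infty$ already for $n=1$ and any $J>0$. Appendix~\ref{app} shows that the
order $1/\sigma^2$ of the admissible norm cannot be improved.

\section{Examples}\label{sec:ex}

\paragraph{Oscillating potentials.} Let every $\nu_i$ be proportional to $e^{-V(x)}dx$, where
$V(x)=x^2+x\sin x+\cos x$. Potentials of this type appear in \cite{Papa}. We have
$V'(x)=x(2+\cos x)\in[x,3x]$ for $x\ge0$. Hence, for $x\ge1$,
\[
e^{-Cx^2}\le\int_x^\infty e^{-V}\le\frac{e^{-V(x)}}x,\qquad\int_0^xe^V\le\frac{2e^{V(x)}}x .
\]
By the criterion of Bobkov and G\"otze \cite{BG}, an even probability measure $\nu$ with density
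$\varphi$ has $\LS(\nu)<\infty$ if and only if
$\sup_{x>0}\nu([x,\infty))\log\frac1{\nu([x,\infty))}\int_0^x\varphi^{-1}<\infty$. This holds here.
By Theorem~\ref{thm:sym}, $\LS(\mu)\le2\LS(\nu_1)$ for all $n$ and all $J$ with $\|J\|\le c$. This
includes, with probability tending to one, Sherrington--Kirkpatrick couplings
$J_{ij}\sim N(0,\beta^2/n)$ for a small fixed $\beta$. The single-spin hypothesis of \cite{BB} fails
for this potential, by Appendix~\ref{app}.

\paragraph{Sparse spins.} Let $\nu_i$ give mass $1-\delta$ to $0$ and mass $\delta/2$ to each of
$\pm1$, where $\delta\le1/2$. This is the Blume--Capel model with arbitrary couplings.
Theorem~\ref{thm:sym} applies with $\sigma^2=1/\log(1/\delta)$. By Corollary~\ref{cor:mix}, the
Glauber dynamics mixes in $O\big(n\log(n\log(2/\delta))\big)$ steps whenever
\[
\|J\|\le c\log(1/\delta).
\]
There is no condition on signs, degrees or row sums. Conversely, for every
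$\beta>2\log(2/\delta)$ there are couplings of norm $\beta$ for which the relaxation time is
exponential in $n$ (Appendix~\ref{app}).

\paragraph{Polarized Ising models.} Let $\mu$ be an Ising model on $\{\pm1\}^n$ with arbitrary
external fields, in which each spin takes its likelier value with probability at least $1-\delta$.
Theorem~\ref{thm:at} applies with $\sigma^2=4/\log(1/\delta)$. So entropy factorization holds for
$\|J\|\le c\log(1/\delta)$, although nothing is assumed about conditioned spins.

For instance, suppose that $J$ is invariant under a transitive group and that the field is a
constant $h\ge C\|J\|$. In the variables $x_i-1\in\{0,-2\}$, the single-spin measure gives mass at
most $e^{-2(h-\|J\|)}$ to $-2$. Theorem~\ref{thm:sym} applies with $\sigma^2=2/(h-\|J\|)$ and gives
entropy factorization with constant $2$. For comparison, the large-field criterion of Genovese,
Mikulincer and Piana \cite[Theorem 1.3]{GMP} needs no symmetry, but requires a field which grows
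like $\log n$.

\appendix
\section{Two Lower Bounds}\label{app}
We first show that the tilts of the oscillating potential of Section~\ref{sec:ex} have no uniform
spectral gap. Let $x_0=2\pi k$, with $k$ a positive integer, and let $y=2x_0$. Then
\[
V'(x)-y=x_0\cos x+(x-x_0)(2+\cos x).
\]
So on $[x_0-\pi,x_0+2\pi]$, the probability density proportional to $e^{yx-V(x)}$ is within a
universal factor of $A_ke^{-x_0\sin x}$, for some $A_k>0$. Let $f$ vanish to the left of
$x_0+\pi/3$, equal $1$ to the right of $x_0+2\pi/3$, and be linear in between. Each of the
intervals $[x_0-\pi,x_0]$ and $[x_0+\pi,x_0+2\pi]$ has mass at least $cA_k$, so $\Var(f)\ge cA_k$.
On the other hand, the Dirichlet form of $f$ is at most $CA_ke^{-x_0/2}$. The Poincar\'e constant
of the tilt is therefore at least $ce^{y/4}$.

Next we recall the Curie--Weiss bottleneck. Let $\nu$ be an even subgaussian probability measure,
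and set
\[
\Lambda(y)=\log\int e^{yx}d\nu,\qquad\sigma_*^2=\sup_{y\ne0}\frac{2\Lambda(y)}{y^2}.
\]
Up to a universal factor, $\sigma_*$ is the least admissible $\sigma$ in
Theorem~\ref{thm:sym}(a). Take $\nu_i=\nu$ and $J_{ij}=\beta/n$ for all $i,j$, so that
$\|J\|=\beta$. Suppose that $\beta\sigma_*^2>1$ and $Z<\infty$, and choose $y$ with
$2\gamma:=\Lambda(y)-y^2/(2\beta)>0$. Let $S=\sum_ix_i$. From
$\beta S^2/(2n)\ge yS-ny^2/(2\beta)$ we get $Z\ge e^{2\gamma n}$. With $\kappa=\sqrt{2\gamma/\beta}$,
it follows that
\[
\mu(|S|\le\kappa n)\le e^{-\gamma n}.
\]
Let $f$ be $2S/(\kappa n)$ truncated to $[-1,1]$. It has mean zero and variance at least
$1-e^{-\gamma n}$, whereas $\EE|\nabla f|^2\le4e^{-\gamma n}/(\kappa^2n)$. If $\nu$ has bounded
support and $n$ is large, then also $\sum_i\EE\,\Var(f\mid X_{\sim i})\le ne^{-\gamma n}$. Thus the
Poincar\'e constant, and for bounded spins the Glauber relaxation time, grow exponentially in $n$.
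For the sparse spins of Section~\ref{sec:ex}, we have $\Lambda(y)\ge y-\log(2/\delta)$. Taking
$y=2\log(2/\delta)$ gives $\sigma_*^2\ge1/(2\log(2/\delta))$.

\end{document}
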